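# A heat equation with memory: a short proof of the large-time behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortázar, Quirós and Wolanski found the large-time behavior of solutions of $\partial_t^\alpha u=\Delta u$ in $\mathbb R^N$, in all $L^p$ norms. Their main theorem says that, for $N\ge3$, $t^\alpha u$ converges on compact sets to a multiple of the Newtonian potential of the initial datum. We derive it in a few lines from one identity and Young's inequality, using no estimate for the fundamental solution. A rescaling of the same identity gives their theorems on the characteristic scale, intermediate scales and low dimensions.

## 1. Statements and background

Let $0<\alpha<1$, $u_0\in L^1(\mathbb R^N)$ and $M=\int u_0$. The mild solution of the Caputo problem $\partial_t^\alpha u=\Delta u$, $u(\cdot,0)=u_0$, is $u(\cdot,t)=Z(\cdot,t)*u_0$, where
$$
\widehat Z(\omega,t)=E_\alpha(-t^\alpha|\omega|^2),\qquad E_\alpha(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(1+\alpha k)} .
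$$
Thus $Z(x,t)=t^{-\alpha N/2}F(xt^{-\alpha/2})$ with $F=Z(\cdot,1)$. For $N\ge3$ let $\Phi=|x|^{2-N}*u_0$ and $p_c=N/(N-2)$. Put
$$
\kappa=\frac{\Gamma(N/2-1)}{4\pi^{N/2}\,\Gamma(1-\alpha)}\quad(N\ge3),\qquad \kappa=\frac1{2\pi\,\Gamma(1-\alpha)}\quad(N=2).
$$

Throughout, $1\le q\le p\le\infty$ and
$$
a=\frac N2\Big(1-\frac1p\Big),\qquad b=\frac N2\Big(\frac1q-\frac1p\Big).
$$
The exponent $p$ is arbitrary, and **$q$ is any exponent for which $b<1$**. One may always take $q=p$. One may take $q=1$ exactly when $a<1$, and $p$ is then called *subcritical*.

We fix $0<\nu<\mu<\infty$. We write $g=g(t)$ for any function with $g\to\infty$ and $g=o(t^{\alpha/2})$. Limits are as $t\to\infty$ unless stated otherwise.

**Theorem 1 (Newtonian potential).** *Let $N\ge3$.*

*(a) If $u_0\in L^q_{\rm loc}$, then $\Phi\in L^p_{\rm loc}$ and*
$$\|t^\alpha u(\cdot,t)-\kappa\Phi\|_{L^p(B_\mu)}\le Ct^{-\alpha/2}.$$

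*(b) For every $u_0\in L^1$, $\Phi$ belongs to weak $L^{p_c}$, and for all $R,t>0$*
$$\|t^\alpha u(\cdot,t)-\kappa\Phi\|_{L^{p_c}(B_R)}\le CR\,t^{-\alpha/2}.$$
*In particular, the difference tends to $0$ in both the strong and the weak $L^{p_c}(B_{g})$ norms.*

*(c) If $p>p_c$ and $u_0\in L^q(\mathbb R^N)$, then $t^\alpha u(\cdot,t)\to\kappa\Phi$ in $L^p(\mathbb R^N)$.*

For the other scales, let $A_g=\{\nu g<|x|<\mu g\}$ and consider the condition
$$
\limsup_{r\to\infty}\ r^{N(1-1/q)}\|u_0\|_{L^q(|x|>r)}<\infty. \tag{D}
$$
It is automatic for $q=1$. If $u_0=O(|x|^{-N})$ at infinity, it holds for every $q$, by interpolation between $L^1$ and $L^\infty$.

**Theorem 2 (other scales and dimensions).**

*(a) Under (D),*
$$t^{\alpha a}\|u-MZ\|_{L^p(|x|>\nu t^{\alpha/2})}\to0 .$$
*If $p$ is subcritical, then $t^{\alpha a}\|u-MZ\|_{L^p(\mathbb R^N)}\to0$.*

*(b) Let $N\ge3$ and assume (D). If $w$ is any of $t^\alpha u$, $t^\alpha MZ$, $\kappa\Phi$, then*
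$$g^{2a-2}\,\big\|w-M\kappa|x|^{2-N}\big\|_{L^p(A_g)}\to0 .$$

*(c) Let $N=2$ and assume (D). If $w$ is $t^\alpha u$ or $t^\alpha MZ$, then*
$$g^{-2/p}\,\Big\|\frac{w}{|\log(gt^{-\alpha/2})|}-M\kappa\Big\|_{L^p(A_g)}\to0 .$$

*(d) Let $N=2$ and $W=t^\alpha u/\log t-M\kappa\alpha/2$. If $u_0\in L^q_{\rm loc}$, then $\|W\|_{L^p(B_\mu)}\to0$. If $u_0\in L^q(\mathbb R^2)$ and $\log g=o(\log t)$, then $g^{-2/p}\|W\|_{L^p(B_g)}\to0$.*

*(e) Let $N=1$. Then $t^{\alpha/2}u\to MF(0)$ uniformly on $B_{\mu g}$, hence on compact sets and on $A_g$.*

The cases $w=t^\alpha MZ$, $p=\infty$ show that $\kappa$ is the coefficient of the singularity of $F$ at the origin, which is its definition in [CQW].

### Previous results

Kemppainen, Siljander, Vergara and Zacher [KSVZ] found the global decay rates. They also proved the global limit in Theorem 2(a) for $p<N/(N-1)$.

Apart from the improvements listed below, Theorems 1 and 2 are due to Cortázar, Quirós and Wolanski [CQW]. I refer throughout to the arXiv version. Theorem 1 contains their Theorems 5.3–5.5. Theorem 2 contains their Theorems 2.1, 3.1, 4.1–4.3, 5.2, 5.6 and 5.7. Their hypotheses are recovered by taking $q=1$ for subcritical $p$ and $q=p$ otherwise, or any $q>1$ in Theorem 2(d) when $p=\infty$.

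Their proof rests on Kochubei's estimates [K], which come from the theory of Fox $H$-functions. These include global and tail bounds for $F$ and $\nabla F$, and an expansion of $F$ at the origin with remainder. The convolution is then cut into several spatial regions, with separate arguments for different ranges of $p$. The sequel [CQW2] uses the same method, and I know of no other proof of the full statements.

The tool used here is the classical subordination formula [B, BM], whose weight is the M-Wright function [MMP]. Deng and Schilling [DS] used it to find the asymptotics of $Z$ itself, including the value of $\kappa$. Vergara [V] used it for kernel bounds on hyperbolic space. The closest idea is that of Kondratiev and da Silva [KS], who obtain the Green potential as the pointwise limit of renormalized *time averages* of subordinated solutions, for bounded continuous integrable data.

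### What is new

The contribution is the proof. We apply subordination to the solution, and take the $L^p$ norm *before* integrating over the time variable of the heat flow. The singularity of $Z$, which is the main difficulty in [CQW], then never has to be examined. Only a scalar integral remains, and one inequality, (6) below, treats subcritical, critical and supercritical $p$. The only special-function fact we quote for Theorems 1 and 2 is Hankel's formula for $1/\Gamma$.

The proof also gives slightly more than is stated in [CQW]:

- The rate $t^{-\alpha/2}$ in Theorem 1(a) improves their rates $t^{-\vartheta\alpha/2}$, where $\vartheta<1$.
- Theorem 1(b) gives strong $L^{p_c}$ convergence for data that are merely integrable.
- Hypotheses in $L^p$ are weakened to hypotheses in $L^q$.

The partial results of [CQW] on fast scales, for data with prescribed tails, are treated in an appendix. Nothing else depends on it.

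## 2. Two tools

Let $G_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$, $v(s)=G_s*u_0$ and $T=t^\alpha$. Constants $C$ may depend on $u_0$ and the fixed parameters, but not on $s$, $t$ or the radii $r$, $R$. Both tools are classical, and we prove them for completeness.

### Subordination

**Lemma.** *There are $c>0$ and $m\in C^1[0,\infty)$ such that*
$$
|m(s)|+|m'(s)|\le Ce^{-cs},\qquad m(0)=\frac1{\Gamma(1-\alpha)},\qquad \int_0^\infty e^{-\lambda s}m(s)\,ds=E_\alpha(-\lambda)\quad(\lambda\ge0).
$$

*Proof.* Choose $\varphi\in(\pi/2,\pi)$ with $\alpha\varphi<\pi/2$. Let $H$ be the boundary of $\{|z|>1,\ |\arg z|<\varphi\}$, run from $\infty e^{-i\varphi}$ to $\infty e^{i\varphi}$. Hankel's formula [WW, §12.22] reads $1/\Gamma(\zeta)=\frac1{2\pi i}\int_He^zz^{-\zeta}dz$. Define
$$
m(s)=\frac1{2\pi i}\int_H e^{z-sz^\alpha}z^{\alpha-1}\,dz .
$$
On $H$ the factor $e^z$ decays exponentially, and $\operatorname{Re}z^\alpha\ge c:=\cos\alpha\varphi>0$. This gives the bounds, and Hankel's formula gives $m(0)$. For $|\lambda|<c$, Fubini's theorem and the geometric series give
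$$
\int_0^\infty e^{-\lambda s}m(s)\,ds=\frac1{2\pi i}\int_H\frac{e^zz^{\alpha-1}}{z^\alpha+\lambda}\,dz=\sum_{k\ge0}\frac{(-\lambda)^k}{2\pi i}\int_He^zz^{-1-\alpha k}\,dz=E_\alpha(-\lambda).
$$
Both ends are holomorphic in $\operatorname{Re}\lambda>-c$, so they agree there. ∎

Since $\widehat{G_s}=e^{-s|\omega|^2}$, the integrable function $\int_0^\infty m(s)G_{Ts}\,ds$ has Fourier transform $E_\alpha(-T|\omega|^2)$. It is therefore $Z(\cdot,t)$. Changing variables and convolving with $u_0$, we get, almost everywhere,
$$
TZ(\cdot,t)=\int_0^\infty m(s/T)\,G_s\,ds,\qquad Tu(\cdot,t)=\int_0^\infty m(s/T)\,v(s)\,ds. \tag{1}
$$

### Young's inequality for the heat flow

Since $\|G_s\|_k=Cs^{-\frac N2(1-1/k)}$, Young's inequality gives
$$
\|G_s*f\|_p\le Cs^{-b}\|f\|_q,\qquad \|G_s*f\|_p\le Cs^{-a}\|f\|_1,\qquad \|G_s*f\|_\infty\le Cs^{-N/2}\|f\|_1. \tag{2}
$$
It has a local form. For an open set $\Omega$ and $\rho>0$,
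$$
\|G_s*f\|_{L^p(\Omega)}\le Cs^{-b}\|f\|_{L^q(\Omega+B_\rho)}+C_\rho\|f\|_1. \tag{3}
$$
Indeed, on $\Omega$ the convolution with $G_s\mathbf 1_{B_\rho}$ only involves $f$ on $\Omega+B_\rho$, and this gives the first term. The rest of the kernel has integral at most $1$. It is also bounded by $C\rho^{-N}$, because $G_s(z)\le C|z|^{-N}$. Its $L^p$ norm is therefore at most $C_\rho$, which gives the second term.

## 3. Proof of Theorem 1

The substitution $\tau=|x|^2/4s$ gives $m(0)\int_0^\infty G_s(x)\,ds=\kappa|x|^{2-N}$. This kernel lies in $L^1+L^\infty$, so Fubini's theorem gives
$$
\kappa\Phi=m(0)\int_0^\infty v(s)\,ds\quad\text{a.e.} \tag{4}
$$
Subtracting this from (1), we obtain
$$
Tu(\cdot,t)-\kappa\Phi=\int_0^\infty\big[m(s/T)-m(0)\big]\,v(s)\,ds. \tag{5}
$$
Since $m$ and $m'$ are bounded, Minkowski's inequality yields, for every $p$ and $\Omega$,
$$
\|Tu-\kappa\Phi\|_{L^p(\Omega)}\le C\int_0^\infty\min(1,s/T)\,\|v(s)\|_{L^p(\Omega)}\,ds. \tag{6}
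$$
Note that $\int_0^\infty\min(1,s/T)\,s^{-3/2}\,ds=4T^{-1/2}$.

**(a)** Use (3) for $s\le1$ and the $L^\infty$ bound in (2) for $s\ge1$. Since $b<1$ and $N\ge3$,
$$
\|v(s)\|_{L^p(B_\mu)}\le C\min(s^{-b},s^{-N/2})\le Cs^{-3/2}.
$$
The middle expression is integrable, so $\Phi\in L^p(B_\mu)$ by (4). Inserting the last expression in (6) gives the estimate.

**(b)** For $p=p_c$ we have $a=1$ and $|B_R|^{1/p}=CR^{N-2}$. By (2),
$$
\|v(s)\|_{L^{p_c}(B_R)}\le Cs^{-1}\min\big(1,(R/\sqrt s)^{N-2}\big)\le CR\,s^{-3/2},
$$
and (6) gives the estimate.

That $\Phi$ is in weak $L^{p_c}$ is standard. Cutting (4) at $s=\tau$ writes $\Phi$ as a function of $L^1$ norm at most $C\tau$ plus a function bounded by $C\tau^{1-N/2}$. Chebyshev's inequality gives $|\{|\Phi|>2C\tau^{1-N/2}\}|\le\tau^{N/2}$ for all $\tau>0$, which is the claim.

**(c)** By (2), $\|v(s)\|_p\le C\min(s^{-b},s^{-a})$. This is integrable because $b<1<a$. Apply dominated convergence in (6). ∎

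## 4. Proof of Theorem 2

To look at the scale $|x|\approx r$, put
$$
\varepsilon=r^2/T,\qquad f_r=r^Nu_0(r\,\cdot),\qquad v_r(s)=G_s*f_r,\qquad v_\infty(s)=MG_s .
$$
Then $v_r(x,s)=r^Nv(rx,r^2s)$, and (1) becomes
$$
r^{N-2}\,Tu(rx,t)=\int_0^\infty m(\varepsilon s)\,v_r(x,s)\,ds. \tag{7}
$$
The same identity holds with $MZ$ in place of $u$ and $v_\infty$ in place of $v_r$. Norms transform by
$$\|r^{N-2}w(r\,\cdot)\|_{L^p(\Omega)}=r^{2a-2}\|w\|_{L^p(r\Omega)},$$
which accounts for the powers in the theorem. We now check the two hypotheses of dominated convergence.

*Convergence.* We have $v_r(x,s)-v_\infty(x,s)=\int[G_s(x-y/r)-G_s(x)]\,u_0(y)\,dy$. Translation of $G_1$ is continuous in every $L^p$, including $L^\infty$. Hence
$$
s^{a}\|v_r(s)-v_\infty(s)\|_p\le\int\Big\|G_1\Big(\cdot-\frac y{r\sqrt s}\Big)-G_1\Big\|_p|u_0(y)|\,dy\longrightarrow0\quad\text{as }r^2s\to\infty. \tag{8}
$$

*Domination.* We have $\|f_r\|_1=\|u_0\|_1$, and (D) says that $\|f_r\|_{L^q(|x|>\nu/2)}$ is bounded for large $r$. So (2), and (3) with $\rho=\nu/2$, give
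$$
\|v_r(s)\|_p\le Cs^{-a},\qquad\|v_r(s)\|_\infty\le Cs^{-N/2},\qquad \|v_r(s)\|_{L^p(|x|>\nu)}\le C(1+s^{-b}). \tag{9}
$$
The last bound requires (D) and large $r$. By (8), the same bounds hold for $v_\infty$.

**(a)** Take $r=\sqrt T$, so that $\varepsilon=1$. By (7), the quantity in question is at most
$$
\int_0^\infty|m(s)|\,\|v_r(s)-v_\infty(s)\|_{L^p(|x|>\nu)}\,ds .
$$
The integrand tends to $0$ by (8), and is dominated by $Ce^{-cs}(1+s^{-b})$. If $a<1$, take the norm over $\mathbb R^N$ and dominate by $Ce^{-cs}s^{-a}$.

**(b)** Take $r=g$, so that $\varepsilon\to0$. For $w=Tu$ the quantity in question is at most
$$
\int_0^\infty\|m(\varepsilon s)v_r(s)-m(0)v_\infty(s)\|_{L^p(A_1)}\,ds .
$$
The integrand tends to $0$ by (8), and is dominated by $C\min(s^{-b},s^{-N/2})$. For $w=TMZ$, replace $v_r$ by $v_\infty$. For $w=\kappa\Phi$, use (4), which amounts to replacing $\varepsilon$ by $0$.

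**(c) and (d)** Let $N=2$ and let $\Omega$ be bounded. Take $r=1$ or $r=g$, so that $L=\log(1/\varepsilon)\to\infty$. Divide (7) by $L$.

The range $s>1/\varepsilon$ contributes at most $CL^{-1}\int_{1/\varepsilon}^\infty e^{-c\varepsilon s}s^{-1}ds=O(1/L)$.

In the range $1<s<1/\varepsilon$, substitute $s=\varepsilon^{-\theta}$. Its contribution is
$$
\int_0^1m(\varepsilon^{1-\theta})\,\big[s\,v_r(x,s)\big]_{s=\varepsilon^{-\theta}}\,d\theta .
$$
The integrand is bounded, by (9). Also $sG_s\to1/(4\pi)$ uniformly on $\Omega$ as $s\to\infty$. So by (8) with $p=\infty$, for each $\theta\in(0,1)$ the integrand tends to $m(0)M/(4\pi)=M\kappa/2$, uniformly on $\Omega$. Therefore
$$
r^{-2/p}\Big\|\frac{Tu}L-\frac{M\kappa}2\Big\|_{L^p(r\Omega)}\le o(1)+\frac{CJ}L,\qquad J=\int_0^1\|v_r(s)\|_{L^p(\Omega)}\,ds .
$$
It remains to check that $J=o(L)$.

- For (c), take $r=g$ and $\Omega=A_1$. Then $L=2|\log(gt^{-\alpha/2})|$, and $J\le C$ by (9). The same argument applies to $MZ$ and $v_\infty$.
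- For the first part of (d), take $r=1$ and $\Omega=B_\mu$. Then $L=\alpha\log t$, and $J\le C$ by (3).
- For the second part of (d), take $r=g$ and $\Omega=B_1$. Then $L\sim\alpha\log t$. If $p<\infty$, then $a<1$ and $J\le C$ by (9). If $p=\infty$, then (2) gives $J\le\int_0^{g^2}\|v(s)\|_\infty\,ds\le C(1+\log g)=o(L)$.

**(e)** For $N=1$, the function $F=\int_0^\infty m(s)G_s\,ds$ is continuous, because $|m(s)|s^{-1/2}$ is integrable. Part (a) with $p=\infty$ gives $t^{\alpha/2}u(x,t)=MF(xt^{-\alpha/2})+o(1)$ uniformly in $x$. On $B_{\mu g}$, the argument $xt^{-\alpha/2}$ tends to $0$ uniformly. ∎

## Appendix: fast scales

Section 6 of [CQW] gives relative-error results for data with prescribed tails. Their statements involve the decay constant of $F$, so here, and only here, we quote two further facts.

- The function $E_\alpha(-\lambda)$ is completely monotone [P]. Equivalently, $m\ge0$.
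- With $\gamma=2/(2-\alpha)$, there are $K,\sigma>0$ such that $F(\xi)\sim K|\xi|^{-N(1-\alpha)/(2-\alpha)}e^{-\sigma|\xi|^\gamma}$ as $|\xi|\to\infty$ [DS, Corollary 2.4(d)]. We only use $-\log F(\xi)\sim\sigma|\xi|^\gamma$.

**Proposition.** *Let $u_0\ge0$, $M>0$ and $\beta>N$. Put $h=t^{\alpha/2}(\log t)^{1/\gamma}$ and $\mu_\beta=\big(\alpha(\beta-N)/(2\sigma)\big)^{1/\gamma}$. Let $\nu,\mu>0$ be arbitrary.*

*(i) If $u_0$ has compact support and $k(t)=o(t)$, then $u/(MZ)\to1$ uniformly on $\nu t^{\alpha/2}\le|x|\le k(t)$. This can fail at $|x|=t$.*

*(ii) If $u_0=O(|x|^{-\beta})$ at infinity and $\mu<\mu_\beta$, then $u/(MZ)\to1$ uniformly on $\nu t^{\alpha/2}\le|x|\le\mu h$.*

*(iii) If $|x|^\beta u_0(x)\to\Lambda>0$ at infinity and $\mu>\mu_\beta$, then $|x|^\beta u\to\Lambda$ uniformly on $|x|\ge\mu h$.*

Parts (ii) and (iii) are Theorems 6.2 and 6.3 of [CQW]. Part (i) corrects their Theorem 6.1, whose stated range extends beyond $|x|=t$.

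*Proof.* Write $F(\xi)=e^{-\psi(|\xi|^2)}$. As $F$ is a positive mixture of Gaussians, $\psi$ is smooth with $\psi'>0$, and $\psi$ is concave by Hölder's inequality. Thus
$$\psi(2\rho)-\psi(\rho)\le\rho\,\psi'(\rho)\le2\big(\psi(\rho)-\psi(\rho/2)\big).$$
Since $\psi(\rho)\sim\sigma\rho^{\gamma/2}$, we get $\psi'(\rho)\asymp\rho^{\gamma/2-1}$ for $\rho\ge\nu^2/4$. Using $\alpha\gamma/2=\gamma-1$, this reads
$$
-\partial_{|x|}\log Z(x,t)\asymp(|x|/t)^{\gamma-1}\qquad\text{for }|x|\ge\tfrac\nu2t^{\alpha/2}. \tag{10}
$$
Consequently, for $|x|\ge\nu t^{\alpha/2}$ and $|y|\le|x|/2$,
$$
\Big|\log\frac{Z(x-y,t)}{Z(x,t)}\Big|\le C|y|\,(|x|/t)^{\gamma-1}. \tag{11}
$$

(i) The limit follows at once from (11). For the counterexample, let $u_0$ be the indicator of the unit ball centered at $2e_1$, and let $x=te_1$ with $t$ large. Then $|x-y|\le t-1$ on the support of $u_0$. By (10), there is a fixed $c_1>0$ such that
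$$u(x,t)\ge MZ((t-1)e_1,t)\ge e^{c_1}MZ(x,t).$$

(ii) Let $R=t^{\alpha/2}/\log t$. For $|y|\le R$, the right side of (11) is $O((\log t)^{-1/\gamma})$. These $y$ therefore contribute $(M+o(1))Z(x,t)$ to $u(x,t)$. Since $\int Z\,dx=1$, the remaining $y$ contribute at most $CR^{-\beta}=t^{-\alpha\beta/2+o(1)}$. This is $o(Z(x,t))$, because $Z(x,t)\ge t^{-\alpha N/2-\sigma\mu^\gamma+o(1)}$ and $\mu<\mu_\beta$.

(iii) Choose $\delta>0$ with $(1-\delta)\mu>\mu_\beta$. Let $\xi=xt^{-\alpha/2}$, so that $|\xi|^\gamma\ge\mu^\gamma\log t$. The set $|y|\le\delta|x|$ contributes to $|x|^\beta u(x,t)$ at most
$$
Mt^{\alpha(\beta-N)/2}|\xi|^\beta F((1-\delta)\xi)\le t^{\sigma\mu_\beta^\gamma-\sigma(1-\delta)^\gamma\mu^\gamma+o(1)}\to0 .
$$
The rest equals
$$\int F(\eta)\,|x|^\beta\big(u_0\mathbf 1_{\{|\cdot|>\delta|x|\}}\big)(x-t^{\alpha/2}\eta)\,d\eta .$$
For large $t$, the factor multiplying $F$ is bounded by $C\delta^{-\beta}$. For each $\eta$ it tends to $\Lambda$ uniformly in $|x|\ge\mu h$, because $t^{\alpha/2}/h\to0$. Dominated convergence and $\int F=1$ finish the proof. ∎
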